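\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fmax}{f_{\max}}
\newcommand{\fsm}{f_{\mathrm{smax}}}
\newcommand{\Te}{\mathcal{T}_{\mathrm{eval}}}
\newcommand{\Tm}{\mathcal{T}_{\mathrm{md}}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\minimize}{minimize}
\DeclareMathOperator{\clip}{clip}

\title{Meeting the Ball Halfway: A Short Proof of Primal Acceleration\\
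for Matrix Games and the Maximum of Smooth Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmon, Jambulapati, Jin and Sidford proved that the maximum of $n$ convex, $1$-Lipschitz, $1$-smooth functions on a $d$-dimensional Euclidean or simplex domain can be minimized to accuracy $\eps$ with $\Ot(n\eps^{-1/3}+\eps^{-2})$ evaluations. For linear functions their algorithm runs in time $\Ot(nd+n(d/\eps)^{2/3}+d\eps^{-2})$. We give a short, self-contained proof of their general runtime theorem in both geometries.

The proof has two main ingredients. (1) Stochastic mirror descent with a constant step size, which from time to time retreats halfway to its last checkpoint. This replaces ball oracle acceleration together with the implementation of the ball oracle. (2) A running sum of clipped coordinate samples, analyzed with one supermartingale. This replaces a hierarchy of sketches and remains valid under adaptive queries.
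\end{abstract}

\section{Introduction}

We study the problem
\begin{equation}\label{eq:problem}
  \minimize_{x\in\X}\ \Big\{\fmax(x):=\max_{i\in[n]}f_i(x)\Big\},
\end{equation}
in which the functions $f_i$ are convex, $L_f$-Lipschitz and $L_g$-smooth. The convex domain $\X\subset\R^d$ carries either the Euclidean norm or, if it lies in the probability simplex, the $1$-norm. Linear functions $f_i(x)=\ip{a_i}{x}$ give $\ell_2$-$\ell_1$ and $\ell_1$-$\ell_1$ matrix games.

Suppose that $\X$ has radius $R$, that evaluating one $f_i$ and its gradient takes time $\Te$, and that a mirror descent step takes time $\Tm$. The main theorem of Carmon, Jambulapati, Jin and Sidford~\cite[Theorem 8.1]{whole} says that for $\eps\le\min\{L_gR^2,L_f^2/L_g\}$, a point with expected suboptimality $\eps$ can be found in time
\begin{equation}\label{eq:source}
 \Ot\bigg(n(\Te+d)\Big(\frac{L_gR^2}{\eps}\Big)^{1/3}
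 +n\Big(\frac{(\Te+d)L_fR}{\eps}\Big)^{2/3}
 +(\Te+\Tm+d)\Big(\frac{L_fR}{\eps}\Big)^{2}\bigg)
\end{equation}
with probability $9/10$. Their algorithm is an accelerated proximal point method that calls an inexact ball oracle. The oracle runs a bisection, each step of the bisection runs stochastic mirror descent, and each stochastic gradient comes from a multi-scale data structure.

We prove the same bound (Theorem~\ref{thm:main}) without solving any subproblem. We run mirror descent once, for $O((L_fR/\eps)^2)$ steps, and divide the run into epochs. An epoch ends when its steps are used up or when the iterate has moved too far. The iterate is then moved halfway back to where the epoch began. This retreat costs a constant factor in the regret bound and adds to it a negative term, the squared length of the excursion. The negative term limits the number of epochs, which is all that the runtime bound needs from acceleration.

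Table~\ref{tab:compare} compares the two proofs. Ours uses no result of~\cite{whole}. Beyond elementary convexity and probability, it relies only on Pinsker's inequality and the maximal inequality for nonnegative supermartingales.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}p{3.2cm}p{7cm}p{5cm}@{}}
\toprule
Task & Proof in~\cite{whole} & This proof\\
\midrule
Few passes over the data & Accelerated proximal point method with an inexact oracle and momentum damping & Averaging and a halfway step (Lemmas~\ref{lem:avg} and~\ref{lem:half})\\[2pt]
Staying in a ball & Bisection on a Lagrange multiplier, and high-probability bounds on the iterates & End the epoch on leaving the ball\\[2pt]
Simplex geometry & Truncation, and a relaxed triangle inequality for the KL divergence & No separate argument\\[2pt]
Tracking $n$ inner products & CountSketch ($\ell_2$) or sampling ($\ell_1$), at logarithmically many scales & One clipped sum for both norms (Theorem~\ref{thm:mvm})\\[2pt]
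Adaptive queries & Coupling with an oblivious algorithm & No separate argument\\
\bottomrule
\end{tabular}
\caption{The steps of the two proofs of the bound~\eqref{eq:source}.}\label{tab:compare}
\end{table}

\paragraph{Paper organization.}
Section~\ref{sec:related} credits the ideas we use, Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:notation} fixes notation. The proof consists of the optimization method (Section~\ref{sec:accel}), the data structure (Section~\ref{sec:mvm}), the gradient estimator (Section~\ref{sec:grad}), and the choice of parameters (Section~\ref{sec:runtime}).

\subsection{Related work}\label{sec:related}

\paragraph{Minimizing the maximum of convex functions.}
Ball oracle acceleration was introduced in~\cite{ball} and applied to problem~\eqref{eq:problem} in~\cite{thinking}, which also shows that $n\eps^{-1/3}$ evaluations are necessary for smooth functions in the Euclidean setting. Softmax smoothing is classical~\cite{nesterov}, and estimating its gradient by rejection sampling is due to Asi et al.~\cite{asi}. Our overall plan is that of~\cite{whole}: linearize the $f_i$, track the linearizations along a short path, and use them as the proposal for rejection sampling. In particular, Section~\ref{sec:grad} is their estimator, with a different data structure and a clipped acceptance probability.

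\paragraph{Later developments.}
The matrix game runtime of~\cite{whole} was extended to the dual problem in~\cite{dual}. Karmarkar, O'Carroll and Sidford solve matrix games with $\Ot(\eps^{-2/3})$ matrix-vector products~\cite{matvec}, and give runtimes for sparse $\ell_2$-$\ell_1$ games~\cite{binary}. Ball acceleration has also been developed further for parallel stochastic optimization~\cite{closing,nie}. These works establish different bounds and are organized around regularized subproblems. We know of no proof of~\eqref{eq:source} other than the original one.

\paragraph{Averaging in first-order methods.}
Querying gradients at running averages is Cutkosky's anytime online-to-batch conversion~\cite{cutkosky}, and its use for keeping the query path short comes from~\cite{whole}. Lemma~\ref{lem:avg} is a variant of that conversion, with query points like those of gradient sliding~\cite{lan} and schedule-free methods~\cite{defazio}. The smaller weight it gives to an interrupted epoch plays the role of momentum damping~\cite{damping}. The halfway step is a Bregman form of Krasnosel'skii--Mann averaging~\cite{krasnoselskii,mann}. Applied after several Euclidean gradient steps, it is the Lookahead update~\cite{lookahead}. The oracle of~\cite{whole} also returns a mirror average of its iterates, but obtains its negative term from explicit regularization. Our contribution is the observation that the halfway step and a stopping rule suffice.

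\paragraph{Sampling estimates of inner products.}
Summing single-coordinate estimates of inner products goes back to Grigoriadis and Khachiyan~\cite{gk} for the $1$-norm. Clarkson, Hazan and Woodruff~\cite{chw} handle the Euclidean norm by clipping the estimates, and~\cite{vr} samples from the difference of two iterates. Section~\ref{sec:mvm} combines these ideas with a sampling rate proportional to the distance moved, and bounds exponential moments in the manner of Catoni~\cite{catoni}. The Euclidean data structure of~\cite{whole} can use less memory than ours, a feature that their main theorem does not involve.

\section{Technical overview}\label{sec:overview}

This section is informal. We take $L_f=R=1$ and $\Te=d$, and ignore logarithmic factors.

\paragraph{The cost of a short path.}
The softmax of the $f_i$ has gradient $\E\nabla f_i(y)$, where $i$ is drawn with probability proportional to $e^{f_i(y)/\eps}$. Rejection sampling produces such an index in $O(1)$ trials if we know every $f_i(y)$ to within $\eps$. On a path of length $r\le\sqrt{\eps/L_g}$, it is enough to know the linearizations of the $f_i$ at the first point. We track them by sampling coordinates of the motion at rate $r/\eps^2$ per unit length, which keeps the accumulated variance below $\eps^2$. There are $(r/\eps)^2$ samples and each costs $O(n)$. Thus one pass over the data, plus $n(r/\eps)^2$ time, serves all the queries on the path.

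\paragraph{Few short paths.}
It remains to arrange the $\eps^{-2}$ queries of mirror descent along $r^{-2/3}$ paths of length $r$. Suppose that an epoch of Euclidean mirror descent goes from $v$ to $w$. Its regret against $u$ is governed by $\frac12\norm{v-u}^2-\frac12\norm{w-u}^2$. For the midpoint $v^+=(v+w)/2$, the parallelogram law gives
\[
 \tfrac12\norm{v-u}^2-\tfrac12\norm{w-u}^2=\norm{v-u}^2-\norm{v^+-u}^2-\tfrac14\norm{w-v}^2 .
\]
If the next epoch starts at $v^+$, the right-hand side telescopes, and the squared excursions $\norm{w-v}^2$ sum to $O(1)$. Hence only $O(K)$ epochs can travel farther than $K^{-1/2}$. For Bregman divergences the identity becomes an inequality in the direction we need.

\paragraph{Putting it together.}
We query gradients at an average of the iterates in which the current epoch has weight $1/K$. An excursion of length $K^{-1/2}$ then moves the query point by $K^{-3/2}$, so we take $K=r^{-2/3}$. The total time is $r^{-2/3}(nd+nr^2/\eps^2)+d\eps^{-2}$. Choosing $r=\min\{\sqrt{\eps/L_g},\eps\sqrt d\}$ gives~\eqref{eq:source}.

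\section{Notation and conventions}\label{sec:notation}

\paragraph{Setups.}
The domain $\X\subset\R^d$ is compact and convex. We write $\norm{\cdot}$ for $\norm{\cdot}_p$ and $\norm{\cdot}_*$ for its dual norm. In the \emph{ball setup}, $p=2$ and $V_x(y)=\frac12\norm{x-y}_2^2$. In the \emph{simplex setup}, $p=1$, the set $\X$ lies in the probability simplex $\Delta^d$, and $V_x(y)=\sum_jy_j\ln(y_j/x_j)$. In both cases $V_x(y)\ge\frac12\norm{x-y}^2$; on the simplex this is Pinsker's inequality. We are given a point $x_0\in\X$, with positive entries in the simplex setup, and a number $R>0$ with $V_{x_0}(u)\le R^2/2$ for all $u\in\X$. It follows that $\X$ has diameter at most $2R$.

\paragraph{Mirror steps.}
Let $z^+$ minimize $\psi(z)=\ip{g}{z}+V_{z_1}(z)+\dots+V_{z_k}(z)$ over $\X$, where $k\ge1$. Then
\begin{equation}\label{eq:three}
 \psi(u)\ge\psi(z^+)+kV_{z^+}(u)\qquad\text{for all }u\in\X,
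\end{equation}
because the two sides differ by $\ip{\nabla\psi(z^+)}{u-z^+}\ge0$. In the simplex setup the $z_j$ will have positive entries. So does $z^+$, since at a point with a zero entry $\psi$ has slope $-\infty$ toward $x_0$.

\paragraph{Functions.}
All functions are convex and differentiable. A function $f$ is $L$-Lipschitz if $\norm{\nabla f(x)}_*\le L$ on $\X$, which is the form of the assumption used in~\cite[Section 7]{whole}. It is $L_g$-smooth if $\norm{\nabla f(x)-\nabla f(y)}_*\le L_g\norm{x-y}$ on $\X$. In that case $f(y)$ differs from the linearization of $f$ at $x$ by at most $\frac12L_g\norm{x-y}^2$. We assume $n\ge2$, repeating a function if necessary, and we set $\clip(z)=\max\{-1,\min\{z,1\}\}$.

\paragraph{Runtime.}
An \emph{evaluation} computes $f_i(x)$ and $\nabla f_i(x)$ for one pair $(i,x)$, in time $\Te$. A \emph{mirror step} computes $\argmin_{z\in\X}\{\ip{g}{z}+\lambda V_y(z)+V_x(z)\}$ in time $\Tm$; we need only $\lambda\in\{0,1\}$. Real arithmetic, $\exp$, $\ln$ and uniform random numbers have unit cost. A Poisson variable $N$ can therefore be drawn in time $O(1+N)$, by counting exponential arrivals. The notation $\Ot$ hides factors polylogarithmic in $n$, $d$ and $L_fR/\eps$.

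\section{Non-Euclidean acceleration without a ball oracle}\label{sec:accel}

Algorithm~\ref{alg:main} minimizes a convex function $f$ using a gradient estimator $\mathcal{G}$. The estimator may keep an internal state, and is told when an epoch begins. Let $(\F_t)$ be a filtration such that $\F_t$ determines everything the algorithm has computed up to and including its $t$-th query point $y$. It may contain random choices of the estimator as well. We call the answer $g$ to this query \emph{biased} if $\E[g\mid\F_t]\ne\nabla f(y)$. This is an event in $\F_t$.

\begin{theorem}\label{thm:accel}
Let $f$ be convex and $L$-Lipschitz, and let every answer of $\mathcal{G}$ have dual norm at most $L$. For integers $T\ge2$ and $K\ge1$, Algorithm~\ref{alg:main} makes exactly $T$ queries, takes at most $2T$ mirror steps, and uses $O(Td)$ further time. Moreover:
\begin{enumerate}
\item Whatever the answers, the queries of each epoch satisfy $\sum_{s=2}^{\tau}\norm{y_s-y_{s-1}}\le4RK^{-3/2}\ln T$.
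\item If the expected number of biased answers is at most $1$, then the output $x$ satisfies $\E f(x)-\min_\X f\le6LR/\sqrt T$, and the expected number of epochs is at most $2+K(24+\log_2T)$.
\end{enumerate}
\end{theorem}

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Mirror descent with halfway steps}\label{alg:main}
\KwIn{Gradient estimator $\mathcal{G}$, initial point $x_0$, parameters $L,R,T,K$}
$\eta\gets R/(L\sqrt T)$, \ $\rho\gets R/\sqrt K$, \ $A\gets0$, \ $x\gets x_0$, \ $v\gets x_0$\;
\While{$A<T$}{
  Begin an epoch: $m\gets\min\{\lfloor A/K\rfloor+1,\ T-A\}$ and $w_1\gets v$\;
  \For{$s=1,\dots,m$}{
    $\bar w_s\gets\frac1s(w_1+\dots+w_s)$ and $y_s\gets(Ax+m\bar w_s)/(A+m)$\;
    $g_s\gets\mathcal{G}(y_s)$\;
    $w_{s+1}\gets\argmin_{z\in\X}\{\eta\ip{g_s}{z}+V_{w_s}(z)\}$\;
    \lIf{$\norm{w_{s+1}-v}>\rho$}{\textbf{break}}
  }
  Let $\tau$ be the number of queries made in this epoch\;
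  $v^+\gets\argmin_{z\in\X}\{V_v(z)+V_{w_{\tau+1}}(z)\}$ \tcp*{the halfway step}
  $A^+\gets A+\tau$ and $x^+\gets(Ax+\tau\bar w_\tau)/A^+$\;
  $(A,x,v)\gets(A^+,x^+,v^+)$\;
}
\Return{$x$}
\end{algorithm}

At the start of an epoch, $A$ is the number of queries made so far, and $x$ is the plain average of the corresponding iterates $w_s$ (or $x_0$ if $A=0$). The next two lemmas concern one epoch. Both are deterministic, and both hold wherever the epoch stops. The first bounds the function value by the regret.

\begin{lemma}[Averaging]\label{lem:avg}
For every $u\in\X$,
\[
 A^+\big(f(x^+)-f(u)\big)\le A\big(f(x)-f(u)\big)+\sum_{s=1}^{\tau}\ip{\nabla f(y_s)}{w_s-u}.
\]
\end{lemma}

\begin{proof}
Adding a constant to $f$, we may assume $f(u)=0$. Write $\gamma_s=\ip{\nabla f(y_s)}{w_s-u}$, and let $\ell_s$ be the linearization of $f$ at $y_s$. Then $\ell_s\le f$, $\ell_s(y_s)=f(y_s)$, and $\ell_s(w_s)=\ell_s(u)+\gamma_s\le\gamma_s$. By the definition of $y_s$,
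\[
 s(A+m)\,y_s=(s-1)(A+m)\,y_{s-1}+Ax+mw_s ,
\]
where the first term on the right is absent for $s=1$. The coefficients on the right add up to $s(A+m)$, so applying the affine function $\ell_s$ gives
\[
 s(A+m)f(y_s)\le(s-1)(A+m)f(y_{s-1})+Af(x)+m\gamma_s .
\]
Summing over $s$ yields $\tau(A+m)f(y_\tau)\le\tau Af(x)+m\sum_s\gamma_s$. Next,
\[
 mA^+x^+=(m-\tau)Ax+\tau(A+m)\,y_\tau ,
\]
and the coefficients on the right are nonnegative and add up to $mA^+$. By convexity,
\[
 mA^+f(x^+)\le(m-\tau)Af(x)+\tau(A+m)f(y_\tau)\le mAf(x)+m\sum_s\gamma_s .\qedhere
\]
\end{proof}

The second lemma bounds the regret and supplies the negative term.

\begin{lemma}[Halfway step]\label{lem:half}
For every $u\in\X$,
\[
 \eta\sum_{s=1}^{\tau}\ip{g_s}{w_s-u}\le2V_v(u)-2V_{v^+}(u)-\tfrac14\norm{w_{\tau+1}-v}^2+\tfrac12\eta^2L^2\tau .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:three} with $k=1$,
\[
 \eta\ip{g_s}{w_s-u}\le V_{w_s}(u)-V_{w_{s+1}}(u)+\Big[\eta\ip{g_s}{w_s-w_{s+1}}-\tfrac12\norm{w_s-w_{s+1}}^2\Big],
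\]
and the bracket is at most $\frac12\eta^2L^2$. Writing $w=w_{\tau+1}$ and summing, the left-hand side of the lemma is at most $V_v(u)-V_w(u)+\frac12\eta^2L^2\tau$. By~\eqref{eq:three} with $k=2$ and the triangle inequality for the norm,
\[
 V_v(u)+V_w(u)\ge2V_{v^+}(u)+\tfrac12\norm{v^+-v}^2+\tfrac12\norm{v^+-w}^2\ge2V_{v^+}(u)+\tfrac14\norm{w-v}^2 .
\]
Substituting this lower bound on $V_w(u)$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:accel}]
Every epoch has $1\le\tau\le T-A$, which gives the operation counts.

For part 1 we may assume $m\ge2$. Then $A\ge K$, so $m\le2A/K$ and $m/(A+m)\le2/K$. The points $w_1,\dots,w_\tau$ lie within $\rho$ of $v$, and hence so do their averages. Therefore
\[
 \norm{y_s-y_{s-1}}=\frac{m}{A+m}\cdot\frac{\norm{w_s-\bar w_{s-1}}}{s}\le\frac{4\rho}{Ks}=\frac{4RK^{-3/2}}{s},
\]
and $\sum_{s=2}^{\tau}1/s\le\ln T$.

For part 2, let $u$ minimize $f$ on $\X$. Call an epoch \emph{interrupted} if $\norm{w_{\tau+1}-v}>\rho$, and let $N$ be the number of interrupted epochs. Multiply Lemma~\ref{lem:avg} by $\eta$, add Lemma~\ref{lem:half}, and sum over all epochs. The terms $\eta A(f(x)-f(u))+2V_v(u)$ telescope. Since $2V_{x_0}(u)\le R^2$ and $\eta^2L^2T=R^2$, the output $x$ satisfies
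\begin{equation}\label{eq:potential}
 \eta T\big(f(x)-f(u)\big)+\tfrac14\rho^2N\le\tfrac32R^2+\eta\sum_{t=1}^{T}\xi_t ,
\end{equation}
where $\xi_t$ is the value of $\ip{\nabla f(y_s)-g_s}{w_s-u}$ at the $t$-th query of the run. The points $y_s$ and $w_s$ of that query are determined by $\F_t$. Thus $\E[\xi_t\mid\F_t]$ is zero unless the answer is biased, and it is always at most $2L\cdot2R$. The expectation of the right-hand side of~\eqref{eq:potential} is therefore at most $\frac32R^2+4\eta LR\le6R^2$. Both terms on the left are nonnegative, so
\[
 \E f(x)-f(u)\le\frac{6R^2}{\eta T}=\frac{6LR}{\sqrt T}
 \qquad\text{and}\qquad
 \E N\le\frac{24R^2}{\rho^2}=24K .
\]
Finally, consider an epoch that is not interrupted and is neither the first nor the last. It has $A\ge1$ and $\tau=m>A/K$, so it multiplies $A$ by at least $1+1/K\ge2^{1/K}$. As $A$ never exceeds $T$, there are at most $K\log_2T$ such epochs.
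\end{proof}

\section{Matrix-vector maintenance by clipped sampling}\label{sec:mvm}

We now track $n$ linear functions along a path of length at most $r$. Each increment of the path may depend on all the earlier random choices of the data structure.

\begin{theorem}\label{thm:mvm}
Let $a_1,\dots,a_n\in\R^d$ satisfy $\norm{a_i}_*\le L$, let $r,\eps'>0$ and $\delta\in(0,1)$, and put $\Lambda=\ln(6n/\delta)$. Suppose that Algorithm~\ref{alg:mvm} receives adaptively chosen increments $h_1,h_2,\dots\in\R^d$ that always satisfy $\sum_s\norm{h_s}\le r$. Let $b^{(s)}$ be its state after $s$ increments.
\begin{enumerate}
\item With probability at least $1-\delta$, we have $|b^{(s)}_i-\ip{a_i}{h_1+\dots+h_s}|\le\eps'$ for all $i$ and $s$.
\item The expected number of changes to $b$ is at most $(Lr\Lambda/\eps')^2$. The algorithm takes $O(d)$ time per increment, and $O(n+n(Lr\Lambda/\eps')^2)$ further time in expectation.
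\end{enumerate}
\end{theorem}

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Matrix-vector maintenance}\label{alg:mvm}
\KwIn{Vectors $a_1,\dots,a_n$, parameters $L,r,\eps',\delta$}
$c\gets\eps'/\ln(6n/\delta)$, \ $\kappa\gets L^2r/c^2$, \ $b\gets0\in\R^n$\;
\ForEach{\textup{increment $h$, and each coordinate $j$ with $h_j\ne0$}}{
  $\mu_j\gets\kappa|h_j|^p/\norm{h}^{p-1}$, and draw a fresh $N_j\sim\mathrm{Poisson}(\mu_j)$\;
  \lIf{$N_j>0$}{$b_i\gets b_i+c\,N_j\clip\big(a_{ij}h_j/(c\mu_j)\big)$ for all $i\in[n]$}
}
\end{algorithm}

\begin{proof}
Consider one increment $h$; sums over $j$ run over its nonzero coordinates. The rates satisfy
\begin{equation}\label{eq:rates}
 \sum_j\mu_j=\kappa\norm{h}
 \qquad\text{and}\qquad
 \sum_j\frac{a_{ij}^2h_j^2}{\mu_j}=\frac{\norm{h}^{p-1}}{\kappa}\sum_ja_{ij}^2|h_j|^{2-p}\le\frac{L^2\norm{h}}{\kappa}=\frac{c^2\norm{h}}{r}.
\end{equation}
The inequality uses $\norm{a_i}_\infty\le L$ when $p=1$ and $\norm{a_i}_2\le L$ when $p=2$. By the first identity, the sum of all the $N_j$ drawn during the run has expectation at most $\kappa r=(Lr\Lambda/\eps')^2$. This proves part 2.

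For part 1 we use the inequality
\[
 e^{\clip(z)}\le1+z+z^2\qquad\text{for all }z\in\R .
\]
It is standard for $|z|\le1$. For $z>1$ the right-hand side exceeds $3$, and for $z<-1$ it exceeds $1$.

Fix $i\in[n]$ and a sign $\sigma\in\{\pm1\}$, and put $z_j=\sigma a_{ij}h_j/(c\mu_j)$. Since $\clip$ is odd, the increment $h$ changes $\sigma b_i/c$ by $\sum_jN_j\clip(z_j)$. Condition on $h$ and on everything before it. The $N_j$ are independent with $\E e^{\theta N_j}=\exp(\mu_j(e^\theta-1))$, so by~\eqref{eq:rates},
\[
 \E\exp\Big(\sum_jN_j\clip(z_j)\Big)\le\exp\Big(\sum_j\mu_j(z_j+z_j^2)\Big)\le\exp\Big(\frac{\sigma\ip{a_i}{h}}{c}+\frac{\norm{h}}{r}\Big).
\]
Pad the sequence of increments with zeros once it ends, and let $E_s=b_i^{(s)}-\ip{a_i}{h_1+\dots+h_s}$. The last display says that
\[
 M_s=\exp\Big(\frac{\sigma E_s}{c}-\frac{\norm{h_1}+\dots+\norm{h_s}}{r}\Big)
\]
is a nonnegative supermartingale with $M_0=1$. Ville's inequality~\cite{ville} states that such a process ever reaches a level $\alpha>0$ with probability at most $1/\alpha$. If $\sigma E_s>\eps'=c\Lambda$ then $M_s>e^{\Lambda-1}$. A union bound over $i$ and $\sigma$ shows that the failure probability is at most $2ne^{1-\Lambda}\le\delta$.
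\end{proof}

\section{Gradient estimation within an epoch}\label{sec:grad}

For $\eps'>0$, define the softmax
\[
 \fsm(x)=\eps'\ln\sum_{i\in[n]}e^{f_i(x)/\eps'} .
\]
It is convex and satisfies $\fmax\le\fsm\le\fmax+\eps'\ln n$. Its gradient at $x$ is the mean of $\nabla f_i(x)$ when $i$ is drawn with probability proportional to $e^{f_i(x)/\eps'}$. In particular, $\fsm$ is $L_f$-Lipschitz.

Algorithm~\ref{alg:grad} estimates this gradient by rejection sampling, following~\cite{asi,whole}. When we speak of biased answers, the $\sigma$-field of a query contains all the randomness drawn before its rejection loop starts.

\begin{theorem}\label{thm:grad}
Let each $f_i$ be $L_f$-Lipschitz and $L_g$-smooth, let $\frac12L_gr^2\le\eps'$ and $\delta\in(0,1)$, and put $\Lambda=\ln(6n/\delta)$. Suppose that Algorithm~\ref{alg:grad} receives adaptively chosen queries $y_1,y_2,\dots\in\X$ that always satisfy $\sum_{s\ge2}\norm{y_s-y_{s-1}}\le r$.
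\begin{enumerate}
\item Every answer has dual norm at most $L_f$. With probability at least $1-\delta$, no answer is biased for $\nabla\fsm$.
\item In expectation, each query costs $O(1)$ evaluations and $O(d+\log n)$ other time. The remaining cost is $n$ evaluations and $O(nd+n(L_fr\Lambda/\eps')^2)$ expected time.
\end{enumerate}
\end{theorem}

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Softmax gradient estimator for one epoch}\label{alg:grad}
\KwIn{Queries $y_1,y_2,\dots$, parameters $L_f,r,\eps',\delta$}
Evaluate every $f_i$ at $y_1$, and start Algorithm~\ref{alg:mvm} with $a_i=\nabla f_i(y_1)$ and $L=L_f$\;
\ForEach{\textup{query $y_s$}}{
  If $s\ge2$, pass the increment $y_s-y_{s-1}$ to Algorithm~\ref{alg:mvm}\;
  \Repeat{\textup{an index $i$ is accepted}}{
    Draw $i$ with probability proportional to $e^{\tilde f_i/\eps'}$, where $\tilde f_i=f_i(y_1)+b_i$\;
    Accept $i$ with probability $\exp\Big(2\clip\Big(\frac{f_i(y_s)-\tilde f_i}{2\eps'}\Big)-2\Big)$\;
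  }
  Answer $\nabla f_i(y_s)$\;
}
\end{algorithm}

\begin{proof}
Each answer is a gradient of some $f_i$, which gives the norm bound. Suppose that when the rejection loop for $y_s$ starts, $|b_i-\ip{a_i}{y_s-y_1}|\le\eps'$ for all $i$. Since $\norm{y_s-y_1}\le r$, smoothness gives $|f_i(y_s)-\tilde f_i|\le\frac12L_gr^2+\eps'\le2\eps'$, so the clipping has no effect. A round of the loop then draws and accepts $i$ with probability proportional to
\[
 e^{\tilde f_i/\eps'}\cdot e^{(f_i(y_s)-\tilde f_i)/\eps'}=e^{f_i(y_s)/\eps'},
\]
and the answer is unbiased. By Theorem~\ref{thm:mvm}, with probability at least $1-\delta$ the supposition holds at every query.

The acceptance probability always lies in $[e^{-4},1]$, so a query takes at most $e^4$ rounds in expectation. We store the prefix sums of the weights $e^{\tilde f_i/\eps'}$ and recompute them, in time $O(n)$, only when $b$ changes. A round then costs one evaluation and one binary search. Theorem~\ref{thm:mvm} bounds the remaining work.
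\end{proof}

\section{Runtime bounds}\label{sec:runtime}

\subsection{General convex functions}

If $\eps\ge L_fR$ then $x_0$ is already $\eps$-optimal, so we assume $\eps<L_fR$.

\begin{theorem}\label{thm:main}
In the ball or simplex setup, let $f_1,\dots,f_n$ be convex, $L_f$-Lipschitz and $L_g$-smooth, and let $V_{x_0}(u)\le R^2/2$ for all $u\in\X$. Let $0<\eps<L_fR$, let $r>0$ satisfy $L_gr^2\ln n\le\eps$, and set
\[
 \eps'=\frac{\eps}{2\ln n},\qquad
 T=\Big\lceil\Big(\frac{12L_fR}{\eps}\Big)^2\Big\rceil,\qquad
 K=\Big\lceil\Big(\frac{4R\ln T}{r}\Big)^{2/3}\Big\rceil,\qquad
 \delta=\frac1{T^2}.
\]
Run Algorithm~\ref{alg:main} on $\fsm$ with $L=L_f$, using a new instance of Algorithm~\ref{alg:grad} in each epoch. The output $x$ satisfies
\[
 \E\fmax(x)-\min_{u\in\X}\fmax(u)\le\eps .
\]
In expectation, the algorithm makes $O(nK\log T+T)$ evaluations and runs in time
\begin{equation}\label{eq:general}
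 \Ot\Big(Kn\big(\Te+d+(L_fr/\eps)^2\big)+T(\Te+\Tm+d)\Big).
\end{equation}
For $r=\min\big\{\sqrt{\eps/(L_g\ln n)},\ \eps\sqrt{\Te+d}/L_f\big\}$, this is at most
\begin{equation}\label{eq:final}
 \Ot\bigg(n(\Te+d)\Big[1+\Big(\frac{L_gR^2}{\eps}\Big)^{1/3}\Big]
 +n\Big(\frac{(\Te+d)L_fR}{\eps}\Big)^{2/3}
 +(\Te+\Tm+d)\Big(\frac{L_fR}{\eps}\Big)^{2}\bigg).
\end{equation}
Each of these cost bounds also holds with probability at least $9/10$.
\end{theorem}

\begin{proof}
\emph{Correctness.}
By part 1 of Theorem~\ref{thm:accel} and the choice of $K$, the queries of every epoch form a path of length at most $r$. Also $\frac12L_gr^2\le\eps'$. Thus Theorem~\ref{thm:grad} applies to each epoch, conditionally on the epochs before it. There are at most $T$ epochs, each with at most $T$ queries, so the expected number of biased answers is at most $T^2\delta=1$. Part 2 of Theorem~\ref{thm:accel} now gives
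\[
 \E\fmax(x)\le\E\fsm(x)\le\min_\X\fsm+\frac{6L_fR}{\sqrt T}\le\min_\X\fmax+\frac\eps2+\frac\eps2 .
\]

\emph{Complexity.}
The $T$ queries, with their mirror steps, take $O(T)$ evaluations and $O(T(\Tm+d+\log n))$ other time in expectation. Conditionally on its past, each epoch takes a further $n$ evaluations and $\Ot(nd+n(L_fr/\eps)^2)$ expected time. Whether an epoch takes place is determined by its past. We may therefore multiply this cost by the expected number of epochs, which is $O(K\log T)$. This proves the evaluation bound and~\eqref{eq:general}.

For the stated $r$ we have $(L_fr/\eps)^2\le\Te+d$ and
\[
 K=\Ot\bigg(1+\Big(\frac{L_gR^2}{\eps}\Big)^{1/3}+\Big(\frac{L_fR}{\eps\sqrt{\Te+d}}\Big)^{2/3}\bigg),
\]
which turns~\eqref{eq:general} into~\eqref{eq:final}. The last claim is Markov's inequality.
\end{proof}

When $\eps\le L_gR^2$, the term $1$ in~\eqref{eq:final} is dominated and we obtain~\eqref{eq:source}. The condition $\eps\le L_f^2/L_g$ is not needed. When $L_f=L_g=1$ and $R=\Ot(1)$, the choice $r=\sqrt{\eps/\ln n}$ gives $\Ot(n\eps^{-1/3}+\eps^{-2})$ evaluations, and the term $Kn(L_fr/\eps)^2$ becomes $\Ot(n\eps^{-4/3})$. These are the headline bounds of~\cite{whole}.

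\paragraph{Truncated domains.}
In the simplex setup, \cite[Theorem 8.1]{whole} defines $R$ and $\Tm$ relative to $\X_\nu=\{x\in\X:x_j\ge\nu\text{ for all }j\}$, where $\nu=\eps/(4dL_f)$, and its algorithm stays in $\X_\nu$. To recover that form of the result, apply Theorem~\ref{thm:main} to the domain $\X_\nu$ with accuracy $\eps/2$. The output is $\eps$-optimal over $\X$ provided that $\min_{\X_\nu}\fmax\le\min_\X\fmax+\eps/2$. This holds whenever $\X$ contains the uniform distribution, since then $(1-d\nu)u+\nu\mathbf 1$ lies in $\X_\nu$ and is within $2d\nu$ of $u$ for every $u\in\X$.

The proof in~\cite{whole} relies on the same inequality, with $\eps/4$ in place of $\eps/2$. For an arbitrary convex $\X\subset\Delta^d$ it can fail, because a long segment $\X$ may meet $\X_\nu$ in a single point. Theorem~\ref{thm:main} covers such domains too, as it applies to $\X$ without truncation. For any $x_0\in\X_\nu$ one may take $R^2=2\ln(1/\nu)$.

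\subsection{Matrix games}

\begin{corollary}
Let $\X$ be the unit Euclidean ball or the simplex $\Delta^d$, let $f_i(x)=\ip{a_i}{x}$ with $\norm{a_i}_*\le1$, and let $\eps\in(0,1)$. A point with expected suboptimality at most $\eps$ for problem~\eqref{eq:problem} can be computed in time $\Ot(nd+n(d/\eps)^{2/3}+d\eps^{-2})$, in expectation and with probability at least $9/10$.
\end{corollary}

\begin{proof}
We have $L_f=1$, $L_g=0$ and $\Te=O(d)$. On the ball take $x_0=0$ and $R=1$. The two kinds of mirror step in Algorithm~\ref{alg:main} are the projection of $w-\eta g$ onto the ball and the midpoint $(v+w)/2$. On the simplex take $x_0=\mathbf 1/d$ and $R^2=2\ln(2d)$. The two kinds of mirror step normalize the vectors with entries $w_je^{-\eta g_j}$ and $\sqrt{v_jw_j}$. In both cases they take $O(d)$ time, and~\eqref{eq:final} with $r=\eps\sqrt{\Te+d}$ gives the claim.
\end{proof}

\end{document}
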